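\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\Rist}{Rist}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Ar}{\Aff_{\rm ar}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Essentially free automaton groups on the binary tree]{Essentially free automaton groups on the binary tree are eventually bireversible or affine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
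Grigorchuk and Savchuk determined which 3-state automata over two letters generate groups acting essentially freely on the boundary of the tree. We characterize such automata for an arbitrary number of states. Either the states reachable from cycles form a bireversible automaton, and the group is obtained from the group of this automaton by extensions of index two, or the group is self-replicating and acts by affine maps of a local field. In the second case we show that the group is defined over a global field whenever the characteristic is zero, the group is virtually solvable, or the automaton is synchronizing.
\end{abstract}

\maketitle

\section{Introduction}

A group generated by a finite invertible automaton over $X=\{0,1\}$ acts on the binary rooted tree $T$ and preserves the uniform measure on its boundary $\partial T$. The action is \emph{essentially free} if the fixed points of every nonidentity element form a null set. Actions of this kind are used to compute spectra~\cite{KSS} and to construct scale-invariant groups~\cite{NP}, that is, groups having a chain of finite index subgroups, all isomorphic to the whole group, with trivial intersection.

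Two sources of examples are well known. The first is bireversible automata, which always give essentially free actions by a result of Steinberg, Vorobets and Vorobets~\cite{SVV}. The second is affine maps of rings such as $\Z_2$ or $\F_2[[t]]$. These produce free abelian groups~\cite{NS}, and Baumslag--Solitar and lamplighter groups~\cite{BS,SS}.

Grigorchuk and Savchuk~\cite{GS} examined, with the help of a computer, the 194 classes of 3-state automata over $X$. They found that exactly 16 groups arise from essentially free actions, and that all the infinite ones except $F_3$ and $(\Z/2\Z)*(\Z/2\Z)*(\Z/2\Z)$ are scale-invariant. They asked what happens for four states~\cite[Question~3]{GS}. The later results closest to this problem prescribe the isomorphism type of the group. Savchuk and Sidki~\cite{SS} studied the self-similar actions of the lamplighter group on $T$. D'Angeli and Rodaro~\cite[Theorem~D]{DR} proved that a minimal automaton over $X$ generating a level-transitive nonabelian free group is bireversible.

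The goal of this paper is to show that the two sources above account for all examples, with no restriction on the number of states or on the group. For a minimal automaton $\A$, let $\A_i$ be the set of states at which some path of length $i$ ends, and let $G_i=\langle\A_i\rangle$. The sets $\A_i$ decrease to a subautomaton, called the \emph{core} of $\A$. For a local field $E$ with residue field $\F_2$, ring of integers $O$ and uniformizer $\pi$, we identify $\partial T$ with $O$. In Section~\ref{sec:notation} we define a group $\Aff(E,\pi)$ of maps $z\mapsto Az+b$. In characteristic $0$ the map $A$ is any additive isometry. In characteristic $2$ it is any unitriangular matrix all of whose diagonals are periodic.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite minimal invertible automaton over two letters. The group $G=\langle\A\rangle$ acts essentially freely on $\partial T$ if and only if one of the following holds.
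\begin{itemize}
\item[(B)] The core of $\A$ is bireversible and $[G_i:G_{i+1}]\le2$ for all $i\ge0$.
\item[(A)] The core of $\A$ is not bireversible and $G$ is conjugate in $\Aut(T)$ to a subgroup of some $\Aff(E,\pi)$.
\end{itemize}
In case {\rm(A)} the group $G$ is self-replicating, isomorphic to one of its subgroups of index $2$, and scale-invariant.
\end{theorem}

This explains the shape of the list in~\cite{GS}, where the two infinite groups that are not scale-invariant come from bireversible automata.

Our second result makes case (A) explicit. Call $(L,\pi)$ an \emph{arithmetic pair} if either $L=\F_2(t)$ and $\pi=t$, or $L=\Q(\pi)$ and $\pi$ is an algebraic integer of norm $\pm2$ whose conjugates all have modulus greater than $1$. Let $E$ be the completion of $L$ at $\pi$. Denote by $\Ar(L,\pi)$ the group of maps $z\mapsto Az+b$ in $\Aff(E,\pi)$ such that $b\in L$, $AL=L$, and $A$ commutes with a positive power of $\pi$.

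\begin{theorem}\label{thm:arith}
In case {\rm(A)}, assume that at least one of the following holds:
\begin{itemize}
\item[(i)] $E$ has characteristic $0$;
\item[(ii)] $G$ is virtually solvable;
\item[(iii)] $\A$ or $\A^{-1}$ is synchronizing.
\end{itemize}
Then $G$ is conjugate in $\Aut(T)$ to a subgroup of $\Ar(L,\pi)$ for an arithmetic pair $(L,\pi)$. If $L=\F_2(t)$, no conjugation is needed.

Conversely, every finite subset of $\Ar(L,\pi)$ lies in a finite automaton generating a group that acts essentially freely.
\end{theorem}

We do not know whether the assumptions (i)--(iii) can be dropped; see Section~\ref{sec:concluding}. The groups in Theorem~\ref{thm:arith} need not be solvable. For $\pi=2^{1/n}$ they include $\Z[\pi]\rtimes\Gamma$, where $\Gamma$ is the finite index subgroup of isometries in $\GL(\Z[\pi])=\GL_n(\Z)$.

The proofs use no computer. The affine structure comes from Reid's decomposition theorem for endomorphisms of profinite groups~\cite{Reid}. Its use for finite index self-embeddings of discrete groups goes back to van Limbeek~\cite{vL} and to Hurder, Lukina and van Limbeek~\cite{HLL}. For free abelian groups, the condition on $\pi$ is due to Nekrashevych and Sidki~\cite{NS}. In characteristic $2$, the finite-state assertion in the converse part of Theorem~\ref{thm:arith} is contained in~\cite{SS}.

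Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:tools} collects the tools. Section~\ref{sec:proof} contains the proofs of both theorems, with applications to singular points and to deciding essential freeness. Section~\ref{sec:concluding} lists what remains open.

\section{Automata, affine maps and notation}\label{sec:notation}

The vertices of $T$ are the finite words over $X$, and $\partial T$ is the set of infinite words. In contrast with~\cite{GS}, in a product $gh$ the map $h$ acts first. The \emph{section} $g|_u$ of $g\in\Aut(T)$ is defined by $g(uw)=g(u)\,g|_u(w)$, so that
\[(gh)|_u=g|_{h(u)}\,h|_u,\qquad g^{-1}|_{g(u)}=(g|_u)^{-1}.\]
A group is \emph{self-similar} if it contains the sections of its elements. It is \emph{self-replicating} if, in addition, $g\mapsto g|_u$ maps the stabilizer of each vertex $u$ onto the whole group. We write $\St_G(1)$ for the stabilizer of the first level. It has index $2$ in every nontrivial self-similar group $G$. The rigid stabilizer $\Rist_G(1)$ is the direct product of the two groups $\{g\in\St_G(1): g|_x=1\}$, $x\in X$.

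By an \emph{automaton} we mean a finite subset $\A\subset\Aut(T)$ closed under sections, which is the same as a finite minimal invertible Mealy automaton. Thus $\A_i=\{q|_u:q\in\A,\ |u|=i\}$. Every element of $\langle\A\rangle$ has finitely many sections. The automaton is \emph{reversible} if $q\mapsto q|_x$ permutes $\A$ for each $x\in X$, and \emph{bireversible} if both $\A$ and $\A^{-1}$ are reversible. A finite union of bireversible automata is bireversible, because the relevant maps remain surjective. The automaton is \emph{synchronizing} if for some word $u$ the section $q|_u$ does not depend on $q\in\A$.

Let $E$ be a nonarchimedean local field with residue field $\F_2$. Thus $E$ is $\F_2((\pi))$ or a finite totally ramified extension of $\Q_2$. The map $x_0x_1\ldots\mapsto\sum x_i\pi^i$ identifies $\partial T$ with $O$, and $\Aut(T)$ with the isometry group of $O$. We also write $\pi$ for multiplication by $\pi$.

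\begin{definition}
An additive isometry $A$ of $E$ is \emph{almost periodic} if, for every $k$, the automorphisms of $O/\pi^kO$ induced by $\pi^nA\pi^{-n}$, $n\in\Z$, form a periodic sequence. The group $\Aff(E,\pi)$ consists of the maps $z\mapsto Az+b$ with $A$ almost periodic and $b\in O$. We call $A$ the \emph{linear part} of such a map.
\end{definition}

In characteristic $2$ the condition says that each diagonal of the matrix of $A$ in the basis $(\pi^i)$ is periodic. In characteristic $0$ it always holds. Indeed, $A$ then commutes with $2$, so the isometries with $(A-1)\pi^iO\subset\pi^{i+k}O$ for all $i$ form a normal subgroup of finite index in the group of additive isometries, and this subgroup is normalized by $\pi$.

\section{Essentially free actions and main tools}\label{sec:tools}

If $G$ acts essentially freely, a nonidentity element cannot fix a vertex and have trivial section there. Hence, for every vertex $u$,
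\begin{equation}\label{eq:unique}
\text{an element $g\in G$ is determined by $g(u)$ and $g|_u$.}
\end{equation}
We rely on the following known results.

\begin{proposition}[\cite{Gr,KSS}; see {\cite[Section 3]{GS}}]\label{prop:rist}
A group $G$ generated by an automaton over $X$ acts essentially freely if and only if $\Rist_G(1)=1$. If it acts essentially freely and is self-replicating, then it is scale-invariant.
\end{proposition}

\begin{theorem}[{\cite[Theorem A]{Reid}}]\label{thm:reid}
Let $\psi$ be a continuous endomorphism of a topologically finitely generated profinite group $P$. Then $N=\{g:\psi^n(g)\to1\}$ and $D=\bigcap_n\psi^n(P)$ are closed subgroups and $P=N\rtimes D$. Moreover, $\psi$ is an automorphism of $D$, and $\psi^n(N)=N\cap\psi^n(P)$ for all $n$.
\end{theorem}

\begin{theorem}[\cite{Kl}]\label{thm:klimann}
A virtually nilpotent group generated by a bireversible automaton is finite.
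\end{theorem}

\begin{lemma}[{\cite[Lemma 2.1]{BG}}]\label{lem:BG}
For every infinite subset $I$ of a finitely generated integral domain there is an embedding of the domain into a local field under which $I$ is unbounded.
\end{lemma}

\begin{lemma}[Furstenberg, see \cite{Fu}]\label{lem:Fu}
Let $U$ be a finite-dimensional space over a local field. If a subgroup of ${\rm PGL}(U)$ preserves a probability measure on $\mathbb P(U)$ that vanishes on proper projective subspaces, then this subgroup is bounded.
\end{lemma}

The next two lemmas describe the two sources of examples. The first one is standard.

\begin{lemma}\label{lem:birev}
Let $K$ be generated by a bireversible automaton $\B$. For $x\in X$, the map $h\mapsto h|_x$ is a bijection of $K$ preserving the word length with respect to $\B$. In particular, only the identity of $K$ has a trivial section.
\end{lemma}

\begin{proof}
Taking the section at $x$ is injective on formal words of length $n$ in $\B\sqcup\B^{-1}$, since by reversibility the factors can be recovered one by one from the right. So it permutes these words. Therefore it maps each ball of $K$ onto itself, and balls are finite.
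\end{proof}

\begin{lemma}\label{lem:aff}
An almost periodic isometry that fixes an open subgroup of $E$ pointwise is trivial. The group $\Aff(E,\pi)$ acts faithfully and essentially freely on $O$.
\end{lemma}

\begin{proof}
If $A$ fixes an open subgroup, then $\pi^{-n}A\pi^n$ is trivial on $O$ for all large $n$. By periodicity this holds for all $n\in\Z$, so $A=1$. The fixed points of $z\mapsto Az+b$ in $O$, if there are any, form a coset of the closed subgroup $O\cap\ker(A-1)$. If this coset has positive measure, the subgroup is open. Then $A=1$ and $b=0$.
\end{proof}

The following notion separates the two cases of Theorem~\ref{thm:main}.

\begin{definition}
An automorphism $s$ of $T$ is a \emph{switch} if $s(0w)=1w$ for all words $w$.
\end{definition}

By~\eqref{eq:unique}, a group acting essentially freely has at most one switch.

\begin{lemma}\label{lem:switch}
Suppose that $G=\langle\A\rangle$ acts essentially freely.
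\begin{itemize}
\item[(a)] If $\A$ is not reversible, then $\A\A^{-1}$ contains a switch. Consequently, if $G$ has no switch, then $\A$ is bireversible.
\item[(b)] If $G$ has a switch, then $g\mapsto g|_0$ is an isomorphism of $\St_G(1)$ onto $G_1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p\ne q$ be states with $p|_x=q|_x$. By~\eqref{eq:unique} we have $p(x)\ne q(x)$, say $p(x)=0$ and $q(x)=1$. Then $qp^{-1}$ is a switch. For the second assertion, apply this to $\A$ and to $\A^{-1}$.

(b) The homomorphism is injective by~\eqref{eq:unique}, and its image lies in $G_1$. Let $s$ be the switch. For $q\in\A$ and $x\in X$, the element $s^{-q(x)}qs^x$ fixes $0$ and has section $q|_x$ there. So the image contains $\A_1$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

Theorem~\ref{thm:main} is proved in Subsections~\ref{ssec:reduction} and~\ref{ssec:affine}. The difficulty in Theorem~\ref{thm:arith} is that the switch need not be a translation, so that passing to a section can change the linear part in a complicated way. Subsections~\ref{ssec:letters} and~\ref{ssec:solvable} control this effect, and Subsection~\ref{ssec:arith} finishes the proof.

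\subsection{Reduction to self-replicating groups}\label{ssec:reduction}

\begin{proposition}\label{prop:dichotomy}
Let $G=\langle\A\rangle$.
\begin{itemize}
\item[(a)] If the core of $\A$ is bireversible, then $G$ acts essentially freely if and only if $[G_i:G_{i+1}]\le2$ for all $i$.
\item[(b)] If the core is not bireversible and $G$ acts essentially freely, then $G$ contains a switch, is generated by the core, and is self-replicating.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $G$ acts essentially freely. If $G_{i+1}$ contains a switch, so does $G_i$. Lemma~\ref{lem:switch}(b), applied to both groups, gives
\begin{equation}\label{eq:index}
[G_i:G_{i+1}]=[\St_{G_i}(1):\St_{G_{i+1}}(1)]=[G_{i+1}:G_{i+2}].
\end{equation}

If the core is not bireversible, every $G_i$ contains the switch $s$ by Lemma~\ref{lem:switch}(a). The sequence $G_i$ stabilizes, so all indices in~\eqref{eq:index} equal $1$. Hence $g\mapsto g|_0$ maps $\St_G(1)$ onto $G$. Conjugation by $s$ gives the same for $g\mapsto g|_1$, and induction on the level proves (b).

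If the core is bireversible, the group it generates has no switch by Lemma~\ref{lem:birev}. Let $k$ be the least index such that $K=G_k$ has no switch. Then $\A_k$ is bireversible, so it is the core. If $k=0$ there is nothing to prove. Otherwise, by~\eqref{eq:index}, it suffices to show that $[G_{k-1}:K]\le2$.

Let $s\in G_{k-1}$ be the switch and let $g\in G_{k-1}$. By Lemma~\ref{lem:birev} there is $h\in K$ with $h|_0=g|_0$. By~\eqref{eq:unique} we get $g=s^{g(0)-h(0)}h$. With $K_0=\St_K(1)$ this shows that
\[G_{k-1}=K\cup sK_0\cup s^{-1}(K\setminus K_0).\]
If $K=1$, the right side has two elements. If $K\neq1$, then $[K:K_0]=2$ and the right side is a union of four cosets of $K_0$. In both cases $[G_{k-1}:K]\le2$.

Conversely, suppose that the core is bireversible and all the indices are at most $2$. For large $i$ we have $\Rist_{G_i}(1)=1$ by Lemma~\ref{lem:birev}. If $\Rist_{G_{i+1}}(1)=1$, then $\Rist_{G_i}(1)$ meets $G_{i+1}$ trivially, so its order is at most $2$. It is also the direct product of two subgroups that are conjugate in $G_i$. Hence it is trivial. Downward induction and Proposition~\ref{prop:rist} finish the proof.
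\end{proof}

Indices equal to $2$ occur for infinite groups too. The automorphism changing only the first letter normalizes the free group generated by the Aleshin automaton, since it permutes the three states. Adding this automorphism and the identity as new states gives an example.

\subsection{Self-replicating groups are affine}\label{ssec:affine}

From now on, until the end of Subsection~\ref{ssec:solvable}, the group $G=\langle\A\rangle$ acts essentially freely and the core of $\A$ is not bireversible. Let $s\in G$ be the switch. Let $\psi\colon G\to\St_G(1)$ be the isomorphism inverse to $g\mapsto g|_0$, so that
\begin{equation}\label{eq:psi}
\psi(g)(0w)=0\,g(w),\qquad \psi(g|_x)=s^{-g(x)}gs^x.
\end{equation}

\begin{proposition}\label{prop:affine}
There are a local field $E$ with residue field $\F_2$, a uniformizer $\pi$, and an isometric identification of $\partial T$ with $O$ under which
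\[G\le\Aff(E,\pi),\qquad \psi(g)=\pi g\pi^{-1},\qquad s(0)=1,\]
and the map $w\mapsto0w$ is multiplication by $\pi$. The closure of $G$ in $\Aut(T)$ contains all translations of $O$.
\end{proposition}

\begin{proof}
Let $P$ be the pro-$2$ completion of $G$. Since $\Aut(T)$ is a pro-$2$ group, $P$ acts on $T$. A normal subgroup of $2$-power index in $\St_G(1)$ has at most two conjugates in $G$, so it contains a normal subgroup of $2$-power index in $G$. Hence $\psi$ extends to an injective endomorphism of $P$ whose image is the stabilizer of the vertex $0$. The first identity in~\eqref{eq:psi} holds on $P$ by continuity. By induction, $\psi^n(P)$ is the stabilizer of $0^n$. It has index $2^n$, so $P$ is transitive on $\partial T$.

Write $P=N\rtimes D$ as in Theorem~\ref{thm:reid}. Then $D$ is the stabilizer of $0^\infty$, the group $N$ acts simply transitively on $\partial T$, and $N_n=\psi^n(N)$ is the stabilizer of $0^n$ in $N$. In particular $[N_n:N_{n+1}]=2$. We observe that
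\begin{equation}\label{eq:open}
\begin{array}{c}
\text{a closed $\psi$-invariant subgroup of $N$}\\
\text{that meets $N_m\setminus N_{m+1}$ contains $N_m$.}
\end{array}
\end{equation}
Indeed, such a subgroup meets $N_n\setminus N_{n+1}$ for every $n\ge m$.

We claim that $N$ is abelian. This could be deduced from the classification of simple contraction groups by Gl\"ockner and Willis~\cite{GW}, but there is a short direct argument. If $N$ is not abelian, then by~\eqref{eq:open} its closed commutator subgroup contains some $N_m$. Applying powers of $\psi$, we see that the $k$th term of the closed derived series contains $N_{km}$. This term lies in the term $\gamma_{2^k}(N)$ of the closed lower central series. So the lower central series never reaches $1$, and it decreases strictly because $N$ is a pro-$2$ group. Therefore
\[2^{2^k-1}\le[N:\gamma_{2^k}(N)]\le2^{km}\]
for all $k$, which is impossible.

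Thus $N$ is a $\Z_2[[t]]$-module, with $t$ acting as $\psi$. By~\eqref{eq:open} it is generated by the element that takes $0^\infty$ to $10^\infty$. Sending this element to $1$ identifies $N$ with a quotient ring $O$ of $\Z_2[[t]]$. The image $\pi$ of $t$ is not a zero divisor, $O/\pi O=\F_2$, and $\bigcap\pi^nO=0$. So $O$ is a compact discrete valuation ring. Let $E$ be its field of fractions, and identify $n(0^\infty)\in\partial T$ with $n\in N=O$.

Under this identification $N$ acts by translations, and $w\mapsto0w$ is multiplication by $\pi$. Each $d\in D$ acts by conjugation, hence by an additive isometry, and $\psi(d)(\pi z)=\pi d(z)$. We extend $d$ to $E$ by
\[A_dz=\pi^{-n}\psi^n(d)(\pi^nz)\qquad(z\in\pi^{-n}O).\]
Then $A_{\psi(d)}=\pi A_d\pi^{-1}$. The group $D\cong P/N$ is topologically finitely generated, so its action on $O/\pi^kO$ factors through its quotient by an open characteristic subgroup. On this quotient the automorphism $\psi$ has finite order. Hence $A_d$ is almost periodic, and the proposition follows.
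\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case of a bireversible core is Proposition~\ref{prop:dichotomy}(a). In the other case, condition (A) is sufficient by Lemma~\ref{lem:aff} and necessary by Proposition~\ref{prop:affine}. The last assertion follows from Propositions~\ref{prop:dichotomy}(b) and~\ref{prop:rist}, together with the isomorphism $\psi$.
\end{proof}

\subsection{The group generated by the letters}\label{ssec:letters}

We keep the identification given by Proposition~\ref{prop:affine}. Sections still refer to the original labelling of $T$. Put $\lambda_0=\pi$, $\lambda_1=s\pi$, and $\lambda_u=\lambda_{x_1}\cdots\lambda_{x_n}$ for $u=x_1\ldots x_n$. These are affine bijections of $E$, and $\lambda_u$ restricts to the map $w\mapsto uw$ on $O$. By~\eqref{eq:psi},
\begin{equation}\label{eq:letters}
g\lambda_u=\lambda_{g(u)}\,g|_u\qquad(g\in G).
\end{equation}
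Define
\[F=\langle\lambda_0,\lambda_1\rangle=\langle s,\pi\rangle,\qquad G_*=G\cap F,\]
and let $\Gamma_*$ be the group of linear parts of $G_*$.

\begin{lemma}\label{lem:minimal}
{\rm(a)} The group $G_*$ is the smallest self-similar $\psi$-invariant subgroup of $G$ containing $s$.

{\rm(b)} Any automaton $\B\subset G_*$ whose core is not bireversible generates $G_*$.
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:letters}, the group $G_*$ has these properties. Let $J$ be another such subgroup. The increasing union $\bigcup_n\pi^{-n}J\pi^n$ is a group of isometries that contains $s$ and is normalized by $\pi$. So it contains every isometry in $F$. For $g\in G_*$ we get $\psi^n(g)\in J$ for some $n$, and then $g=\psi^n(g)|_{0^n}\in J$.

(b) By Proposition~\ref{prop:dichotomy}(b), the group $\langle\B\rangle$ is self-replicating and contains a switch. By~\eqref{eq:unique} it is $\psi$-invariant and contains $s$. Now apply (a).
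\end{proof}

It follows that $\psi^n(G_*)$ is the stabilizer of $0^n$ in $G_*$ and has index $2^n$. In particular, $G_*$ is transitive on each level.

\begin{lemma}\label{lem:finite}
Every bireversible automaton $\B\subset G_*$ generates a finite group. The group $G_*$ is either finitely generated or locally finite.
\end{lemma}

\begin{proof}
Let $K=\langle\B\rangle$. Consider those $\gamma\in F$ for which conjugation by $\gamma$ restricts to a length-preserving isomorphism between two finite index subgroups of $K$. They form a group. For $h\in\St_K(1)$ we have $\lambda_x^{-1}h\lambda_x=h|_x$. The map $h\mapsto h|_x$ is a length-preserving bijection of $K$, and it takes cosets of $\St_K(1)$ to cosets of the image of $\St_K(1)$. So our group contains $\lambda_0^{-1}$ and $\lambda_1^{-1}$. It is therefore all of $F$, and in particular it contains $\B$.

Choose a normal subgroup $K'$ of finite index in $K$ on which conjugation by each element of $\B$ preserves length. Then conjugation by every element of $K$ preserves length on $K'$. So $K'$ is a finitely generated group with finite conjugacy classes, and its center has finite index. By Theorem~\ref{thm:klimann}, the group $K$ is finite.

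If $G_*$ is not finitely generated, then every automaton in $G_*$ has a bireversible core by Lemma~\ref{lem:minimal}(b). Such an automaton generates a finite group, by the first part and Proposition~\ref{prop:dichotomy}(a).
\end{proof}

The next statement is proved by a maximum principle on the set of sections.

\begin{lemma}\label{lem:expanding}
Let $Q$ be a quotient of $G_*$ by a $\psi$-invariant normal subgroup. Suppose that $Q$ has a $\psi$-invariant normal subgroup $Z\cong\Z^r$ of finite index, with $r\ge1$. Then all eigenvalues of $\psi$ on $Z$ have modulus greater than $1$.
\end{lemma}

\begin{proof}
Since $[Q:\psi(Q)]\le2$, the map $\psi$ is invertible on $W=Z\otimes\mathbb R$. As $H^2(Q/Z,W)=0$, the translation action of $Z$ on $W$ extends to an affine action $\rho$ of $Q$. As $H^1(Q/Z,W)=0$, there is an affine map $f_0$ of $W$, with linear part $\psi$, such that $f_0\rho(g)f_0^{-1}=\rho(\psi(g))$. Put $f_1=\rho(s)f_0$. By~\eqref{eq:psi},
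\begin{equation}\label{eq:rho}
\rho(g)f_x=f_{g(x)}\rho(g|_x)\qquad(g\in G_*).
\end{equation}
Write $\hat g$ and $\hat f_x$ for the linear parts of $\rho(g)$ and $f_x$. The maps $\hat g$ form a finite group $\Theta$ normalized by $\hat f_0$, so some power $\hat f_0^m$ centralizes $\Theta$.

Suppose that $\psi$ has an eigenvalue of modulus $c\le1$. The corresponding primary component of $\hat f_0^m$ is a direct summand of the $\langle\Theta,\hat f_0\rangle$-module $W$. Replace $W$ by an irreducible quotient of this summand. Now $\hat f_0^m$ has an irreducible minimal polynomial, so $\langle\Theta,c^{-1}\hat f_0\rangle$ is relatively compact. Choose a Euclidean norm for which all $\rho(g)$ are isometries and $f_0,f_1$ are similarities of ratio $c$. The orbits of $G_*$ in $W$ are unbounded, because the image of $Z$ spans $W$. We will show that one of them is bounded.

The operator $R=(\hat f_0+\hat f_1)/2$ has norm at most $1$, so $W=\ker(R-1)\oplus{\rm im}(R-1)$. Hence there are $o,w,\delta\in W$ with
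\[Rw=w,\qquad f_x(o)=o+w+(-1)^x\delta\quad(x\in X).\]
Strict convexity of the norm gives $\hat f_0w=\hat f_1w=w$. By~\eqref{eq:rho} and Lemma~\ref{lem:minimal}(a), we get $\hat gw=w$ for all $g\in G_*$.

Put $b(g)=\rho(g)o-o$, and let $\varepsilon(g)=\pm1$ be the sign of $g$ on the first level. Evaluating~\eqref{eq:rho} at $o$ gives
\begin{equation}\label{eq:step}
\hat f_{g(x)}\,b(g|_x)=b(g)+(-1)^x\bigl(\hat g\delta-\varepsilon(g)\delta\bigr).
\end{equation}
By the parallelogram law,
\begin{equation}\label{eq:subharmonic}
c^2\,\frac{\|b(g|_0)\|^2+\|b(g|_1)\|^2}{2}=\|b(g)\|^2+\|\hat g\delta-\varepsilon(g)\delta\|^2 .
\end{equation}

Let $J$ be the subgroup of those $g\in G_*$ for which $\hat h\delta=\varepsilon(h)\delta$ for every section $h$ of $g$, including $g$ itself. Given $g\in G_*$, choose a section $h$ of $g$ with $\|b(h)\|$ maximal. By~\eqref{eq:subharmonic}, all sections of $h$ attain the same maximum, and $h\in J$. Passing to a further section, we may assume that $h$ lies on a cycle. Then the sections of $h$ form an automaton $\B_g\subset J$ that equals its own core.

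If every $\B_g$ is bireversible, then together they generate a locally finite group, by Lemma~\ref{lem:finite}. Its image in $Q$ is finite. Since $\|b(g)\|\le\|b(h)\|$, the function $b$ is bounded on $G_*$.

If some $\B_g$ is not bireversible, then $J=G_*$ by Lemma~\ref{lem:minimal}(b). Now~\eqref{eq:step} shows, for all $g$ and $x$, that $b(g)=0$ if and only if $b(g|_x)=0$. So the stabilizer of $o$ is self-similar, is $\psi$-invariant, and contains $s$. By Lemma~\ref{lem:minimal}(a) it equals $G_*$.

In both cases the orbit of $o$ is bounded, a contradiction.
\end{proof}

\begin{proposition}\label{prop:Gamma}
Suppose that all finitely generated subgroups of $G_*$ are virtually solvable. Then $\Gamma_*$ is finite. If $E$ has characteristic $2$, then $s$ is the translation $z\mapsto z+1$.
\end{proposition}

\begin{proof}
We first show that $\Gamma_*$ is locally finite. Otherwise, by Lemma~\ref{lem:finite}, it is an infinite finitely generated virtually solvable group. So some subgroup of finite index $k$ has infinite abelianization. Let $\Gamma'$ be the intersection of all subgroups of index at most $k$. Let $\Gamma''\le\Gamma'$ be the preimage of the torsion in the abelianization of $\Gamma'$. Both are invariant under all endomorphisms of $\Gamma_*$, so Lemma~\ref{lem:expanding} applies to $Q=\Gamma_*/\Gamma''$ and $Z=\Gamma'/\Gamma''$.

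It follows that $[Q:\psi^n(Q)]\to\infty$. So the chain $\psi^n(Q)$ decreases strictly, and
\[[Q:\psi^n(Q)]\ge2^n=[G_*:\psi^n(G_*)].\]
Therefore the kernel of $G_*\to Q$ lies in every $\psi^n(G_*)$, that is, it fixes $0\in O$. A normal subgroup of a level-transitive group that fixes a boundary point is trivial. Hence $G_*=Q$, and $G_*$ contains no nontrivial translation.

For the same reason $Z$ does not fix $0$, so it contains a map $g(z)=Az+b$ with $b\ne0$. By almost periodicity, $\psi^{n!}(g)$ converges in $\Aut(T)$ to $z\mapsto Az$. So the closure of $Z$ contains the translation by $b$, and likewise the translations by all $\pi^jb$, $j\ge0$. This closure is abelian. Thus the linear parts of elements of $Z$ fix $bO$ pointwise, and they are trivial by Lemma~\ref{lem:aff}. So $Z$ consists of translations, a contradiction.

In characteristic $0$, the locally finite group $\Gamma_*$ lies in $\GL_r(\Z_2)$ with $r=[E:\Q_2]$. The latter group is virtually torsion-free, so $\Gamma_*$ is finite.

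In characteristic $2$, let $S$ be the linear part of $s$, and put $S_j=\pi^jS\pi^{-j}$. The finite $2$-group $\langle S_0,\ldots,S_n\rangle$ fixes a nonzero vector of the $\F_2$-space $O$. Dividing by a power of $\pi$, we obtain a unit $b_n$ fixed by $n+1$ consecutive terms of the sequence $(S_j)_{j\in\Z}$. Let $b$ be a limit point of the $b_n$. By almost periodicity, every $S_j$ fixes $b$ modulo every power of $\pi$. So $S$ fixes all $\pi^jb$, and $S=1$. Then the linear parts of $F$ are powers of $\pi$, and $\Gamma_*=1$.
\end{proof}

\subsection{Two solvability criteria}\label{ssec:solvable}

\begin{proposition}\label{prop:char0}
If $E$ has characteristic $0$, then $F$ is virtually solvable.
\end{proposition}

\begin{proof}
Suppose not. Then the Zariski closure in $\GL_{\Q_2}(E)$ of the group of linear parts of $F$ has a nonsolvable Lie algebra. Let $\g=\g_1\oplus\cdots\oplus\g_l$ be the quotient of this algebra by its radical, split into simple factors over an algebraic closure. We get a homomorphism $\rho\colon F\to\Aut(\g)$ such that the Zariski closure of $\rho(F)$ contains $\Aut(\g)^\circ$.

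Conjugation by $\rho(\pi)$ maps the Zariski closure of $\rho(G_*)$ into itself, hence onto itself. This closure contains $\rho(s)$, so it is normal in the closure of $\rho(F)$, with abelian quotient. Therefore it also contains $\Aut(\g)^\circ$. Put $G^\circ=G_*\cap\rho^{-1}(\Aut(\g)^\circ)$. The image $\Delta_i$ of $G^\circ$ in $\Aut(\g_i)^\circ$ is Zariski dense.

Fix Chevalley bases. In these bases all isomorphisms between the factors have determinant $\pm1$. The matrix entries of $\rho(F)$ form an infinite subset of a finitely generated ring. By Lemma~\ref{lem:BG} we may regard $\g$ as an algebra over a local field $k$ for which $\rho(F)$ is unbounded. Let $\mu_n$ be the distribution of $\rho(\lambda_u)$, where $u$ is uniform in $X^n$.

We claim that the sequence $(\mu_n)$ is tight. Let $p_i\colon\g\to\g_i$ be the projection. Each map $p_i\rho(\lambda_u)$ is an isomorphism on one factor $\g_j$ and vanishes on the others. Suppose that tightness fails. Then for some $i$ the distributions of $p_i\rho(\lambda_u)$ have a limit point, in the projective compactification of ${\rm Hom}(\g,\g_i)$, that gives positive mass to the hyperplane at infinity. By the condition on determinants, this mass is carried by classes of nonzero maps that are not surjective. Taking their images, we obtain a nonzero finite measure $\nu$ on the proper nonzero subspaces of $\g_i$. For $g\in G^\circ$, equation~\eqref{eq:letters} gives
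\[\rho(g)\,p_i\rho(\lambda_u)=p_i\rho(\lambda_{g(u)})\,\rho(g|_u).\]
Here $g(u)$ is again uniform, and $\rho(g|_u)$ ranges over a fixed finite set of invertible maps. Right multiplication by such maps preserves the hyperplane at infinity and does not change images. Passing to a limit of the joint distributions, we see that $\nu$ is $\Delta_i$-invariant.

Restrict $\nu$ to a Grassmannian of positive measure, embedded in $\mathbb P(\bigwedge^d\g_i)$. Consider the projective subspaces of least dimension among those of positive measure. Finitely many of them have the largest measure, and $\Delta_i$ permutes these. By Zariski density each of them is invariant under the connected group $\Aut(\g_i)^\circ$. Let $\mathbb P(U)$ be one of them. The simple group $\Aut(\g_i)^\circ$ fixes no point of the Grassmannian, so it embeds as a closed subgroup in ${\rm PGL}(U)$. By Lemma~\ref{lem:Fu}, the group $\Delta_i$ is bounded.

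Since $\lambda_uG^\circ\lambda_u^{-1}\subset G^\circ$, the isomorphism $p_i\rho(\lambda_u)\colon\g_j\to\g_i$ conjugates $\Delta_j$ into $\Delta_i$. By Burnside's theorem $\Delta_j$ spans ${\rm End}(\g_j)$. So these conjugations are bounded uniformly in $u$. As the determinants are $\pm1$, the maps $p_i\rho(\lambda_u)$ are uniformly bounded too. This contradicts the choice of $i$ and proves the claim.

A limit point $\mu$ of the Ces\`aro averages of $(\mu_n)$ is therefore a probability measure with $2\mu=\rho(\lambda_0)\mu+\rho(\lambda_1)\mu$. Take a compactly supported continuous function $f\ge0$ with $\int f\,d\mu>0$. The function $\gamma\mapsto\int f(\gamma h)\,d\mu(h)$ vanishes at infinity, and its value at $\gamma$ is the average of its values at $\gamma\rho(\lambda_0)$ and $\gamma\rho(\lambda_1)$. So the set where it is maximal is compact and stable under right multiplication by $\rho(\lambda_0)$ and $\rho(\lambda_1)$. The closed semigroup generated by these two elements is then compact, hence a group. Thus $\rho(F)$ is bounded, a contradiction.
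\end{proof}

\begin{proposition}\label{prop:sync}
If $\A$ or $\A^{-1}$ is synchronizing, then all finitely generated subgroups of $G_*$ are virtually nilpotent.
\end{proposition}

\begin{proof}
We may assume that $\A$ is synchronizing and, by Proposition~\ref{prop:dichotomy}(b), equal to its core. It is not bireversible, so it has more than one state, and hence it is not reversible. By Lemma~\ref{lem:switch}(a), we have $s\in\A\A^{-1}$.

Let $\Sigma$ be the group of those $g\in G$ for which almost every infinite word has a prefix $u$ with $g|_u=1$. Almost every word contains a synchronizing subword, so $\A\A^{-1}\subset\Sigma$. Along almost every word, the sections of an element of $\A\Sigma\A^{-1}$ eventually lie in $\A\A^{-1}$. Hence $\A\Sigma\A^{-1}\subset\Sigma$.

Let $J$ be the smallest subgroup of $G$ with $\A J\A^{-1}\subset J$. Then $s\in J\subset\Sigma$. Every state is a first level section of a state, so $\psi(\A)\subset\langle s\rangle\A\langle s\rangle$ by~\eqref{eq:psi}. It follows that the subgroup $J'=\{h\in J: h|_0,\,h|_1,\,\psi(h)\in J\}$ also satisfies $\A J'\A^{-1}\subset J'$. So $J'=J$, and Lemma~\ref{lem:minimal}(a) gives $G_*\subset\Sigma$.

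We finish with a growth estimate like the one for contracting groups in~\cite{Nek}. Let $\B\subset G_*$ be an automaton. Every state of $\B$ has a trivial section. So there are $C>0$ and $\kappa<1$ such that each element of $\B^{\pm1}$ has nontrivial sections on a fraction at most $C\kappa^n$ of level $n$. Choose $n=O(\log l)$ with $lC\kappa^n<1$. Every $g\in\langle\B\rangle$ of length at most $l$ then has a trivial section at some $u\in X^n$. By~\eqref{eq:unique}, it is determined by $u$ and $g(u)$, so there are at most $4^n$ such elements. Thus $\langle\B\rangle$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem~\cite{Gro}.
\end{proof}

\subsection{Descent to a global field}\label{ssec:arith}

\begin{proof}[Proof of Theorem~\ref{thm:arith}]
We use the field $E$ constructed in Proposition~\ref{prop:affine}. If (i) holds for some choice of the field in (A), then the closure of $G$ is virtually torsion-free. This closure contains the translations of $O$, so our $E$ has characteristic $0$ as well. By Propositions~\ref{prop:char0} and~\ref{prop:sync}, each of (i)--(iii) implies the hypothesis of Proposition~\ref{prop:Gamma}. So $\Gamma_*$ is finite, and therefore normalized by $\pi$.

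If $g\in G$ has linear part $A$, then by~\eqref{eq:letters} the linear part of $g|_{0^n}$ lies in $\Gamma_*\pi^{-n}A\pi^n$. Since $g$ has finitely many sections, $A$ commutes with a positive power of $\pi$. Choose $m\ge1$ such that $\pi^m$ commutes with the linear parts of all the generators. Then for every $g\in G$
\begin{equation}\label{eq:translation}
\psi^m(g)g^{-1}\text{ is the translation by }(\pi^m-1)\,g(0).
\end{equation}

In characteristic $2$ we have $\lambda_x(z)=\pi z+x$. So our identification of $\partial T$ with $\F_2[[\pi]]$ is the standard one. Finite-state automorphisms preserve the set of eventually periodic words, which is $O\cap L$ for $L=\F_2(\pi)$. Hence $G\le\Ar(L,\pi)$.

In characteristic $0$, let $M_*\subset O$ be the group of translations in $G_*$. It is torsion-free and has finite index in the infinite group $G_*$. By Lemma~\ref{lem:finite} it is finitely generated. The map $\psi$ acts on it as multiplication by $\pi$. So $\pi$ is an algebraic integer, and its conjugates have modulus greater than $1$ by Lemma~\ref{lem:expanding}.

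Put $L=\Q(\pi)$, and let $d$ be the dimension of $\Q M_*$ over $L$. The subgroup $\pi M_*=M_*\cap\pi O$ has index at most $2$ in $M_*$. This index also equals $|N_{L/\Q}(\pi)|^d>1$. So $\pi$ has norm $\pm2$ and $d=1$. Thus $(L,\pi)$ is an arithmetic pair, with completion $E$. By~\eqref{eq:translation} applied to $s$ we have $\pi^m-1\in M_*$, and so $\Q M_*=L$.

The group $\Gamma_*$ preserves $M_*$, so all $\lambda_u$ preserve $L$. An eventually periodic word $uv^\infty$ is the image under $\lambda_u$ of the unique fixed point of $\lambda_v$. Since $\lambda_v$ acts on the finite-dimensional $\Q$-space $L$ as an affine map without eigenvalue $1$, this word lies in $L$. The points of $M_*$ belong to the $G$-orbit of $0^\infty$, which consists of eventually periodic words. Therefore $g(M_*)\subset L$ for every $g\in G$, and $G\le\Ar(L,\pi)$.

For the converse we use the standard identification of $\partial T$ with $O$. The section of $z\mapsto Az+b$ at a letter $x$, which is sent to a letter $y$, is
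\[z\mapsto\pi^{-1}A\pi z+(Ax+b-y)/\pi.\]
So $\Ar(L,\pi)$ is self-similar, and the sections of a given element have finitely many linear parts. Along any path their translation parts satisfy $b_{n+1}=(b_n+d_n)/\pi$, with $d_n$ in a fixed finite subset of $L$. They stay in $O$. At every other place $v$ of $L$ we have $|\pi|_v\ge1$, with strict inequality if $v$ is archimedean. So the $b_n$ are bounded at every place, uniformly in the path, and they are integral outside a fixed finite set of places. Only finitely many elements of a global field satisfy such bounds. Thus every element of $\Ar(L,\pi)$ has finitely many sections, and Lemma~\ref{lem:aff} completes the proof.
\end{proof}

\subsection{Singular points and an algorithm}

The first corollary concerns two problems from~\cite[Section~5]{GS}. Under the assumptions of Theorem~\ref{thm:arith}, the scale-invariant groups that arise are, up to finite index, semidirect products of the shape used by Nekrashevych and Pete~\cite{NP}. Moreover, those that are not virtually abelian have a singular point, that is, a boundary point with nontrivial stabilizer.

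\begin{corollary}
Under the assumptions of Theorem~\ref{thm:arith}, the group $G$ is linear over a global field. Its translations form an infinite abelian normal subgroup $M$, and $M\rtimes\St_G(0^\infty)$ has finite index in $G$. In particular, $0^\infty$ is singular unless $G$ is virtually abelian.
\end{corollary}

\begin{proof}
The group $G$ acts faithfully by affine maps on $L$, viewed as a finite-dimensional space over the subfield generated by $\pi^m$. By~\eqref{eq:translation}, the group $M$ is a nonzero $\Z[\pi]$-submodule of $L$, and the orbit of $0$ lies in $(\pi^m-1)^{-1}M$. Since $M$ has rank one, $M/(\pi^m-1)M$ is finite. So $M$ has finitely many orbits on the $G$-orbit of $0$, as required.
\end{proof}

\begin{corollary}\label{cor:algorithm}
Essential freeness is decidable for automata $\A$ over two letters such that the core of $\A$ is bireversible, or $\langle\A\rangle$ is virtually solvable, or one of $\A^{\pm1}$ is synchronizing. A single algorithm covers all these cases.
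\end{corollary}

\begin{proof}
The word problem in automaton groups is decidable. Run the following three searches in parallel.
\begin{enumerate}
\item Search for a nonidentity element of $\Rist_G(1)$.
\item If the core is bireversible, search for elements $a_i\in G_i$ and relations showing that $G_{i+1}\cup a_iG_{i+1}$ is stable under left multiplication by $\A_i^{\pm1}$, for all $i<|\A|$.
\item Search for an arithmetic pair and maps $\tilde s$ and $\tilde q$ ($q\in\A$) in $\Ar(L,\pi)$ such that $\tilde s(0)=1$ and $\tilde q\lambda_x=\lambda_{q(x)}\widetilde{q|_x}$ for all $q$ and $x$, where $\lambda_x=\tilde s^x\pi$.
\end{enumerate}
The data in (3) can be enumerated. A linear part is a linear map of $L$ over the subfield generated by some $\pi^m$, and it is an isometry exactly when it preserves the valuations of $1,\pi,\ldots,\pi^{m-1}$.

If (1) succeeds, the action is not essentially free. If (2) succeeds, it is essentially free by Theorem~\ref{thm:main}. If (3) succeeds, then $O=\lambda_0O\sqcup\lambda_1O$, and $x_1x_2\ldots\mapsto\lim\lambda_{x_1}\cdots\lambda_{x_n}(0)$ is an isometry $\partial T\to O$ conjugating each $q$ to $\tilde q$. The action is then essentially free by Lemma~\ref{lem:aff}. In the listed cases one of the searches succeeds, by Proposition~\ref{prop:rist}, Theorem~\ref{thm:main}, and the proof of Theorem~\ref{thm:arith}.
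\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Theorem~\ref{thm:main} holds for all automata over two letters, but its arithmetic refinement leaves one case open.

\begin{question}
Does Theorem~\ref{thm:arith} hold without the assumptions {\rm(i)--(iii)}?
\end{question}

By the proofs above, a counterexample must have characteristic $2$, and its subgroup $G_*$ must be finitely generated and not virtually solvable. A positive answer would make the algorithm of Corollary~\ref{cor:algorithm} halt on every automaton over two letters.

Our results characterize the automata but do not list the isomorphism types of the groups for a given number of states. In case (B) such a list would require an answer to the following question.

\begin{question}
Which groups are generated by bireversible automata over two letters?
\end{question}

Finally, Lemma~\ref{lem:switch} uses the size of the alphabet in an essential way: over two letters, a single collision of states links all the letters.

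\begin{question}
Is there an analogue of Theorem~\ref{thm:main} for level-transitive groups over an alphabet of odd prime size?
\end{question}

\begin{thebibliography}{99}

\bibitem{BS} L.~Bartholdi and Z.~\v Suni\'c, \emph{Some solvable automaton groups}, Contemp. Math. 394 (2006), 11--29.

\bibitem{BG} E.~Breuillard and T.~Gelander, \emph{A topological Tits alternative}, Ann. of Math. 166 (2007), 427--474.

\bibitem{DR} D.~D'Angeli and E.~Rodaro, \emph{Freeness obstructions for self-similar groups acting on rooted trees}, arXiv:2504.11048.

\bibitem{Fu} H.~Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem{GW} H.~Gl\"ockner and G.~A.~Willis, \emph{Classification of the simple factors appearing in composition series of totally disconnected contraction groups}, J. Reine Angew. Math. 643 (2010), 141--169.

\bibitem{Gr} R.~Grigorchuk, \emph{Some topics in the dynamics of group actions on rooted trees}, Proc. Steklov Inst. Math. 273 (2011), 64--175.

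\bibitem{GS} R.~Grigorchuk and D.~Savchuk, \emph{Self-similar groups acting essentially freely on the boundary of the binary rooted tree}, arXiv:1212.0605.

\bibitem{Gro} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981), 53--73.

\bibitem{HLL} S.~Hurder, O.~Lukina and W.~van Limbeek, \emph{Cantor dynamics of renormalizable groups}, arXiv:2002.01565.

\bibitem{KSS} M.~Kambites, P.~V.~Silva and B.~Steinberg, \emph{The spectra of lamplighter groups and Cayley machines}, Geom. Dedicata 120 (2006), 193--227.

\bibitem{Kl} I.~Klimann, \emph{To infinity and beyond}, arXiv:1708.06173.

\bibitem{vL} W.~van Limbeek, \emph{Structure of normally and finitely non-co-Hopfian groups}, arXiv:1710.02179.

\bibitem{Nek} V.~Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

\bibitem{NP} V.~Nekrashevych and G.~Pete, \emph{Scale-invariant groups}, Groups Geom. Dyn. 5 (2011), 139--167.

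\bibitem{NS} V.~Nekrashevych and S.~Sidki, \emph{Automorphisms of the binary tree: state-closed subgroups and dynamics of $1/2$-endomorphisms}, London Math. Soc. Lecture Note Ser. 311 (2004), 375--404.

\bibitem{Reid} C.~D.~Reid, \emph{On endomorphisms of profinite groups}, arXiv:1112.3916.

\bibitem{SS} D.~Savchuk and S.~Sidki, \emph{Affine automorphisms of rooted trees}, arXiv:1510.08434.

\bibitem{SVV} B.~Steinberg, M.~Vorobets and Y.~Vorobets, \emph{Automata over a binary alphabet generating free groups of even rank}, Internat. J. Algebra Comput. 21 (2011), 329--354.

\end{thebibliography}
\end{document}
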